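\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\pos}{\mathrm P}
\newcommand{\car}{\mathcal C}
\newcommand{\zer}{\mathcal Z}
\newcommand{\eval}{\mathrm{ev}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Log}{Log}
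\setlist[enumerate,1]{label={(\roman*)}}

\title{Carath\'eodory Numbers and Real Zeroes on Algebraic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Carath\'eodory number of a real projective curve is the number of atoms needed to represent every moment functional of a given degree. Baldi, Blekherman and Sinn computed it for elliptic normal curves. We give a formula in every genus. For forms of degree $2d$ on a smooth projectively normal curve $X$ of genus $g$ with $r$ real components, it is the larger of $d\deg X-\lfloor (g-r)/2\rfloor$ and the maximal number of real zeroes of a nonnegative form. This holds once $d\deg X$ exceeds an explicit linear function of $g$, independently of the curve. In this range we find all the values taken on each topological type. In particular, degree and topology determine the Carath\'eodory number exactly when $r\ge g-1$. For connected real loci, the formula extends to singular curves.
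\end{abstract}

\maketitle

\section{Introduction}

A measure on the real points of a projective variety $X$ defines, by integration, a linear functional on forms of degree $2d$. These functionals make up the moment cone $\pos_{X,2d}^\vee$, which is dual to the cone $\pos_{X,2d}$ of nonnegative forms. Each of them is a positive combination of finitely many point evaluations. The least number of evaluations that suffices for the whole cone is the \emph{Carath\'eodory number} $\car_{X,2d}$. It is the number of nodes of the best positive quadrature rule for the worst measure, see \cite{Schm17}. On the projective line it equals $d+1$.

Baldi, Blekherman and Sinn \cite[Th.~6.1.4]{BBS} settled the next case. For an elliptic normal curve, $\car_{X,2d}$ equals $d\deg X$ if the real locus is connected, and $d\deg X+1$ otherwise. They ask whether their approach extends to higher genus.

In this work we find the formula for curves of any genus. It has two terms. One depends only on the degree, the genus and the number of real components, and the other counts the real zeroes of nonnegative forms. From genus three on, curves of the same degree and topological type can have different Carath\'eodory numbers, and we determine which ones occur.

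\subsection{Main results and related works}
Let $X\subset\PP^n$ be a smooth, projectively normal real curve of genus $g$, whose real locus has $r\ge1$ connected components. Put $e=d\deg X$. We denote by $\zer_{X,2d}$ the maximal number of distinct real zeroes of a nonzero form in $\pos_{X,2d}$, so that $\zer_{X,2d}\le e$. We work in the range
\begin{equation}\label{eq:range}\tag{$*$}
 e\ge 2g+1,\qquad\text{and also}\quad e\ge 11(g-1)\ \text{ if }\ 1<r<g .
\end{equation}

\begin{theoremintro}[see Theorem~\ref{thm:main}]\label{thm:A}
If \eqref{eq:range} holds, then
\[
 \car_{X,2d}=\max\Big\{\,\zer_{X,2d},\ \ e-\Big\lfloor\frac{g-r}{2}\Big\rfloor\,\Big\}.
\]
\end{theoremintro}

For $g=1$, condition \eqref{eq:range} reads $e\ge3$, and we recover the theorem of \cite{BBS} in full. The linear growth of the threshold is optimal: the formula fails for a sequence of plane curves with $e/g\to1$ (Example~\ref{ex:threshold}). We do not know whether the second condition in \eqref{eq:range} can be dropped.

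The closest earlier result in higher genus is due to di Dio and Kummer \cite[Th.~4.8]{dDK}. For a fixed smooth curve with compact real locus and all sufficiently large $d$, they show that the Carath\'eodory number is $e$ or $e+1$. Their lower bound comes from Scheiderer's theorem on totally real divisors \cite{Sche00}, which gives $\zer_{X,2d}=e$ for large $d$. Theorem~\ref{thm:A} then selects one of the two values. However, the threshold in Scheiderer's theorem is unbounded on every topological type with $r<g$, by work of Baldi, Kummer and Plaumann \cite{BKP}. Curves without real-rooted forms of low degree are constructed in \cite{Stub}. Theorem~\ref{thm:A} does not need real-rooted forms. Our second result shows that, in a fixed degree, the Carath\'eodory number can lie about $g/2$ below $e$.

\begin{theoremintro}[see Theorem~\ref{thm:values} and Corollary~\ref{cor:values}]\label{thm:B}
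Fix a topological type with $r\ge1$, a degree $\deg X\ge2g+1$, and $d\ge 1$ such that \eqref{eq:range} holds. As $X$ runs through the projectively normal curves of this type and degree, the set of values of $\car_{X,2d}$ is:
\begin{enumerate}
 \item the single number $e+1$, if $r=g+1$;
 \item the set of all integers from $e-\lfloor (g-r)/2\rfloor$ to $e$, if $r\le g$.
\end{enumerate}
\end{theoremintro}

Thus degree and topology determine the Carath\'eodory number if and only if $r\ge g-1$. For other recent work on the number of atoms on curves, we refer to \cite{RS,RT} for upper bounds, and to \cite{KZ,BZ} for plane cubics.

The inequality ``$\le$'' in Theorem~\ref{thm:A} is a case of a general topological fact.

\begin{theoremintro}[see Theorem~\ref{thm:upper}]\label{thm:C}
Let $K$ be a compact polyhedron with $r$ connected components, and let $V$ be an $N$-dimensional space of continuous functions on $K$ containing a strictly positive function. If every nonzero nonnegative element of $V$ has at most $z$ zeroes, then every moment functional on $V$ has a representation with at most $\max\{z,\lfloor (N+r)/2\rfloor\}$ atoms.
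\end{theoremintro}

As in \cite[Sec.~6.1]{BBS}, we study the map that adds up point evaluations. Instead of its critical values, we use the cohomology of its source, a symmetric power of a cone. Such spaces and their relation to spaces of atomic measures were studied by Kallel and Karoui \cite{KK}. Theorem~\ref{thm:C} also gives the formula of Theorem~\ref{thm:A} for singular curves with connected real locus (Corollary~\ref{cor:connected}).

For the inequality ``$\ge$'', counting parameters only gives $N/2$, and we must gain half an atom for each additional component. In Section~\ref{sec:zeroes} we show how to turn a form with many real zeroes into a nonnegative one, provided that $O(g)$ of its zeroes are at prescribed points. The fixed point argument used there is in the spirit of Kane's construction of equal-weight quadrature rules \cite{Kane}. In Section~\ref{sec:cara} we prove that either a form with enough real zeroes exists, or a smaller moment problem contains a functional that needs an atom on every component. The use of parity to gain a zero on each component is classical, see e.g.\ \cite{Hui}.

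\section{Preliminaries and notations}

\subsection{Real algebraic curves}\label{sec:curves}
Unless stated otherwise, a \emph{real curve} $X$ is smooth, projective and geometrically irreducible, and has a real point. We write $\sigma$ for complex conjugation and
\[
 Y=X(\RR)=Y_1\sqcup\dots\sqcup Y_r .
\]
We call the circles $Y_i$ \emph{ovals}. The \emph{topological type} of $X$ consists of $g$, $r$, and the information whether $X$ is \emph{dividing}, i.e.\ whether $X\setminus Y$ is disconnected. Nondividing curves exist exactly for $1\le r\le g$, and dividing curves exactly for $1\le r\le g+1$ with $r\equiv g+1 \bmod 2$, see \cite{GH}. A complete linear system of degree at least $2g+1$ embeds $X$ as a projectively normal curve \cite{Mum}.

We denote by $\Omega$ the $g$-dimensional real vector space of real holomorphic differentials. A nonzero element of $\Omega$ has $2g-2$ zeroes on $X$. A divisor is \emph{totally real} if it is supported on $Y$, and \emph{reduced} if it is a sum of distinct points. The part of a divisor $D$ supported on $Y$ is denoted $D_\RR$.

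We fix real analytic identifications $Y_i\cong\RR/\ZZ$, which also orient $Y$. A nonzero real analytic function on an oval has an even number of zeroes, counted with multiplicity. Given points $t_1,\dots,t_k$ of an oval, possibly repeated, the function
\begin{equation}\label{eq:sines}
 t\longmapsto\prod_{j=1}^k\sin\pi(t-t_j)
\end{equation}
has exactly these zeroes, and it is multiplied by $(-1)^k$ under $t\mapsto t+1$.

\subsection{Moment cones}
Let $K$ be a nonempty compact metric space, and let $V$ be a finite dimensional space of continuous real functions on $K$, containing a strictly positive function. The \emph{moment cone} $\pos^\vee\subset V^*$ is the conic hull of the evaluations $\eval_x$, $x\in K$. It is closed, pointed and full dimensional. The set $\cone_k\subset\pos^\vee$ of conic combinations of at most $k$ evaluations is closed. We put
\[
 \car(V)\coloneqq\min\{\,k \mid \cone_k=\pos^\vee\,\},\qquad
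 \zer(V)\coloneqq\sup\{\,\#q^{-1}(0)\mid 0\ne q\in V,\ q\ge0\,\}.
\]
Neither number changes if $V$ is multiplied by a strictly positive continuous function. If $L\in\partial\pos^\vee$, then $L(q)=0$ for some nonzero $q\ge0$ in $V$, and every measure representing $L$ is supported on the zeroes of $q$.

For a curve $X\subset\PP^n$ we take $K=X(\RR)$ and $V=\RR[X]_{2d}$. Forms are regarded as functions after division by $(x_0^2+\dots+x_n^2)^d$. Then $\car(V)=\car_{X,2d}$ and $\zer(V)=\zer_{X,2d}$. For a real effective divisor $E$ on a smooth curve, $V(-E)$ is the space of forms $f$ with $\dv f\ge E$, together with $0$. If $V=H^0(X,\mathcal O_X(2d))$ and $e\ge g$, the Riemann--Roch theorem gives
\begin{equation}\label{eq:N}
 N\coloneqq\dim V=2e+1-g,\qquad \Big\lfloor\frac{N+r}2\Big\rfloor=e-\Big\lfloor\frac{g-r}2\Big\rfloor .
\end{equation}
The following bounds are standard, compare \cite{dDK}.

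\begin{lemma}\label{lem:basic}
Let $X\subset\PP^n$ be a geometrically integral real curve, possibly singular, with infinitely many real points and arithmetic genus $g$. Assume that $\RR[X]_{2d}=H^0(X,\mathcal O_X(2d))$ and $e\ge2g-1$. Then
\[
 \frac{N-1}2\le\zer_{X,2d}\le e,\qquad
 \max\Big\{\zer_{X,2d},\frac N2\Big\}\le\car_{X,2d}\le\zer_{X,2d}+1 .
\]
\end{lemma}
\begin{proof}
Write $z=\zer_{X,2d}$, and let $S$ be the real zero set of a nonzero form $q\ge0$. Each point of $S$, smooth or singular, has intersection multiplicity at least two. Hence $\#S\le e$, and $z\le e$.

The semialgebraic set $\cone_k$ has dimension at most $2k$, and $\partial\pos^\vee\subset\cone_z$. This gives $2\car_{X,2d}\ge N$ and $2z\ge N-1$. Every moment functional can be moved to the boundary by subtracting a nonnegative multiple of an evaluation, so $\car_{X,2d}\le z+1$.

By Serre duality, $H^1(\mathcal I_S(2d))$ is dual to $\operatorname{Hom}(\mathcal I_S(2d),\omega_X)$. A nonzero homomorphism would be injective with finite cokernel. Comparing Euler characteristics would give $2e-\#S+1-g\le g-1$, contradicting $e\ge 2g-1$. So the evaluations at $S$ are linearly independent. Therefore $\sum_{x\in S}\eval_x$ has a unique representing measure, and $\car_{X,2d}\ge z$.
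\end{proof}

\section{An upper bound for Carath\'eodory numbers}

\subsection{Symmetric powers and boundary points}
In this subsection, $K$ is a compact polyhedron with $r\ge1$ components, and $V$ is an $N$-dimensional space of continuous functions on $K$ containing a strictly positive function. Dividing by that function, we assume $1\in V$.

Let $\widehat K=(K\times[0,\infty))/(K\times\{0\})$ be the open cone over $K$, and let $S_k=\widehat K^k/\mathfrak S_k$ be its $k$-th symmetric power. Consider
\[
 \psi\colon S_k\longrightarrow\pos^\vee,\qquad [(x_1,t_1),\dots,(x_k,t_k)]\longmapsto\sum_{j=1}^k t_j\,\eval_{x_j}.
\]
Its image is $\cone_k$. It is proper, because the total mass $\sum t_j$ is the value of the functional at $1$.

We write $H_c^*$ for sheaf cohomology with compact supports and rational coefficients. Besides the K\"unneth formula, we use two standard facts about locally compact Hausdorff spaces, see \cite[Ch.~II]{Bre}. The cohomology of a quotient by a finite group is the invariant part of the cohomology. A proper surjection with contractible fibers induces an isomorphism on $H_c^*$ (Vietoris--Begle theorem).

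\begin{lemma}\label{lem:vanishing}
We have $H^j_c(S_k)=0$ for $j\le 2k-r$.
\end{lemma}
\begin{proof}
The one-point compactification of $\widehat K$ is the suspension of $K$, so $H_c^j(\widehat K)=\widetilde H^{j-1}(K)$. This is zero for $j=0$ and has dimension $r-1$ for $j=1$. Now $H_c^*(S_k)$ is the $k$-th graded symmetric power of $H_c^*(\widehat K)$. Classes of degree one anticommute, so a nonzero monomial has at most $r-1$ factors of degree one. Its other factors have degree at least two, and its degree is at least $2k-(r-1)$.
\end{proof}

\begin{lemma}\label{lem:fibers}
If $k\ge\zer(V)$, then $\psi^{-1}(L)$ is nonempty and contractible for every $L\in\partial\pos^\vee$.
\end{lemma}
\begin{proof}
All measures representing $L$ are supported on a fixed set $\{x_1,\dots,x_p\}$ with $p\le k$. Their weight vectors $(w_1,\dots,w_p)$ form a nonempty polytope $\Pi$. A point of $\psi^{-1}(L)$ is given by listing the masses $t_{i1}\ge\dots\ge t_{ik}\ge0$ placed at each $x_i$. The conditions are that at most $k$ of all the $t_{ij}$ are nonzero, and that the sums $w_i=\sum_jt_{ij}$ give a point of $\Pi$. Move each list linearly to $(w_i,0,\dots,0)$. This preserves both conditions, and is a deformation retraction of the fiber onto a copy of $\Pi$.
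\end{proof}

\begin{theorem}\label{thm:upper}
We have $\car(V)\le\max\{\zer(V),\lfloor (N+r)/2\rfloor\}$.
\end{theorem}
\begin{proof}
We may assume that the right hand side is finite, and we call it $k$. Since $2k\ge N+r-1$, Lemma~\ref{lem:vanishing} gives $H_c^{N-1}(S_k)=0$.

Suppose that $L\in\pos^\vee$ is not in the image of $\psi$. By Lemma~\ref{lem:fibers}, it is an interior point. As $\pos^\vee$ is pointed, its boundary is the graph of a finite convex function in the direction of $L$. So the projection $\pi\colon V^*\to V^*/\RR L\cong\RR^{N-1}$ maps $\partial\pos^\vee$ homeomorphically onto $\RR^{N-1}$.

The map $\pi\circ\psi$ is positively homogeneous, and it does not vanish on the compact set of points of total mass one. Hence it is proper, and we obtain maps
\[
 \QQ=H_c^{N-1}(\RR^{N-1})\longrightarrow H_c^{N-1}(S_k)\longrightarrow H_c^{N-1}\big(\psi^{-1}(\partial\pos^\vee)\big).
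\]
By Lemma~\ref{lem:fibers} and the Vietoris--Begle theorem, the composition is an isomorphism. This is impossible, since the middle group is zero.
\end{proof}

\subsection{Connected curves and curves with many zeroes}
Compact semialgebraic sets are polyhedra. We can therefore combine Theorem~\ref{thm:upper} with Lemma~\ref{lem:basic}.

\begin{corollary}\label{cor:connected}
Let $X$ be a possibly singular curve as in Lemma~\ref{lem:basic}, and let $r$ be the number of components of $X(\RR)$. Then
\[
 \zer_{X,2d}\le\car_{X,2d}\le\max\Big\{\zer_{X,2d},\ e-\Big\lfloor\frac{g-r}2\Big\rfloor\Big\}.
\]
The second inequality is an equality if $r=1$, or if $\zer_{X,2d}\ge e-\lfloor(g-r)/2\rfloor$.
\end{corollary}
\begin{proof}
Use \eqref{eq:N}, and note that $\lfloor (N+1)/2\rfloor=\lceil N/2\rceil$.
\end{proof}

\section{Nonnegative forms with many real zeroes}\label{sec:zeroes}

From now on $X$ is smooth. We want to replace a totally real effective divisor by a linearly equivalent one in which every point is double. We regard half of the divisor as a measure, and round this measure to a divisor without changing its abelian integrals. To control the rounding error we need an inequality of Bernstein type.

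\subsection{A Bernstein inequality}
Let $\mathcal F$ be the set of smooth functions $F\colon Y\to\RR_{\ge0}$ such that $dF$ is the restriction of a nonzero element of $\Omega$.

\begin{lemma}\label{lem:bernstein}
If $r\ge g$, then $\mathcal F$ is empty. If $r<g$, there is a probability measure $\nu$ on $Y$ such that
\[
 \int_Y|dF|<16(g-1)\int_YF\,d\nu\qquad\text{for all }F\in\mathcal F .
\]
\end{lemma}
\begin{proof}
For $F\in\mathcal F$, the differential $dF$ has at least two zeroes on each oval. So $2r\le2g-2$, which proves the first claim.

Now let $r<g$, and put $\kappa=\frac{4\pi}{\log5}(2g-2)$. Since $\log 5>\pi/2$, we have $\kappa<16(g-1)$. We first show that, for $F_1,\dots,F_p\in\mathcal F$,
\begin{equation}\label{eq:crofton}
 \sum_j\int_Y|dF_j|\le\kappa\,\max_Y\sum_jF_j .
\end{equation}
We may assume that the maximum is $1$. Let $\xi,\xi_1,\dots,\xi_p$ be independent standard Cauchy random variables. Recall that $\sum a_j\xi_j$ has the same distribution as $(\sum|a_j|)\,\xi$. Put $\Phi=\sum\xi_jF_j$ and fix $x\in Y$. The event $|\Phi(x)|\le2$ has probability at least $\Pr(|\xi|\le2)$. Among all events of at least this probability, the integral of $|\Phi'(x)|$ is least on the one where $|\Phi'(x)|$ takes its smallest values. Therefore
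\[
 \mathbb E\big[\,|\Phi'(x)|\,\mathbf 1_{|\Phi(x)|\le2}\big]\ \ge\ \mathbb E\big[\,|\xi|\,\mathbf 1_{|\xi|\le2}\big]\sum_j|F_j'(x)|\ =\ \frac{\log5}\pi\sum_j|F_j'(x)| .
\]
On the other hand $d\Phi\in\Omega$. Either $d\Phi=0$, or its zeroes cut $Y$ into at most $2g-2$ arcs on which $\Phi$ is monotone. In both cases $\int_{\{|\Phi|\le2\}}|d\Phi|\le4(2g-2)$. Integrating over $x$ and applying Fubini's theorem gives \eqref{eq:crofton}.

We conclude as in the proof of Pietsch's domination theorem. We may assume $\mathcal F\neq\emptyset$. By \eqref{eq:crofton}, the convex hull of $\{F\in\mathcal F\mid\int|dF|=1\}$ is disjoint from the open convex set $\{f\in C(Y)\mid\max f<1/\kappa\}$. Separate them by a nonzero continuous functional. It is bounded above on the second set, so it is a positive measure, which we scale to a probability measure $\nu$. Then $\int F\,d\nu\ge\frac1\kappa\int|dF|>0$ for all $F\in\mathcal F$.
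\end{proof}

\subsection{From measures to divisors}
Let $\lambda$ be a finite positive measure on $Y$. A \emph{distribution function} of $\lambda$ is a tuple $G=(G_1,\dots,G_r)$ of functions $\RR\to\RR$ such that $G_i(t)-G_i(s)$ is the measure of the arc $(s,t]\subset Y_i$ whenever $0<t-s\le1$. Each $G_i$ is unique up to an additive constant. We define $\alpha(G)\in\Omega^*$ by
\[
 \alpha(G)(\omega)\coloneqq\sum_{i=1}^r\int_0^1G_i\cdot\omega|_{Y_i}.
\]
If two measures have the same mass on each oval, the difference of their distribution functions is a function on $Y$. We view a totally real effective divisor as a measure, and call its integer valued distribution functions \emph{counting functions}.

\begin{definition}
The measure $\lambda$ is \emph{admissible} if every $\lambda(Y_i)$ is a positive integer, and $\int_Y|dF|<2\int_YF\,d\lambda$ for all $F\in\mathcal F$.
\end{definition}

\begin{lemma}\label{lem:rounding}
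Let $G$ be a distribution function of an admissible measure $\lambda$. Then there are a reduced totally real divisor $D$, with $\lambda(Y_i)$ points on $Y_i$ for each $i$, and a counting function $G_D$ of $D$, such that $\alpha(G_D)=\alpha(G)$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the convex set of tuples $H$ of continuous, strictly increasing functions with $H_i(t+1)=H_i(t)+\lambda(Y_i)$. Consider the compact convex set
\[
 B\coloneqq\Big\{\,y\in\Omega^*\ \Big|\ |y(\omega)|\le\tfrac12\int_Y|\omega|\ \text{ for all }\omega\in\Omega\,\Big\}.
\]
We claim that $\alpha(G)+B$ lies in the interior of $\alpha(\mathcal H)$. By separation, it suffices to show that for $0\ne\omega\in\Omega$
\[
 \sup_{H\in\mathcal H}\int_Y(H-G)\,\omega>\frac12\int_Y|\omega| .
\]
If $\int_{Y_i}\omega\ne0$ for some $i$, the supremum is infinite, since we may add any constant to $H_i$. Otherwise $\omega|_Y=dF$, where $F\in\mathcal F$ has minimum zero on every oval. Integration by parts gives $\int(H-G)\,dF=\int F\,d\lambda-\int F\,dH$. The last term becomes arbitrarily small when $dH$ concentrates near the minima of $F$. The claim now follows from admissibility.

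Choose a polytope containing $\alpha(G)+B$ and contained in $\alpha(\mathcal H)$. Triangulate it, lift the vertices to $\mathcal H$, and extend affinely on each simplex. This gives a continuous family $H_y\in\mathcal H$, $y\in B$, with $\alpha(H_y)=\alpha(G)+y$. The tuple $G_y\coloneqq\lfloor H_y+\frac12\rfloor$ is a counting function of a reduced divisor with $\lambda(Y_i)$ points on $Y_i$. Since $|H_y-G_y|\le\frac12$, the map
\[
 y\longmapsto\alpha(H_y)-\alpha(G_y)
\]
sends $B$ to itself. It is continuous by dominated convergence, because $H_y+\frac12$ is an integer at only finitely many points of each period. By Brouwer's theorem it has a fixed point $y$, and there $\alpha(G_y)=\alpha(G)$.
\end{proof}

\subsection{Removing sign changes}
We need a version of Abel's theorem that keeps track of signs. It is proved in Appendix~\ref{app}. For a step function $\phi\colon Y\to\ZZ$, we write $\partial\phi\coloneqq\sum_{x\in Y}(\phi(x^+)-\phi(x^-))\,x$ for its divisor of jumps.

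\begin{lemma}\label{lem:abel}
If $\int_Y\phi\,\omega=0$ for all $\omega\in\Omega$, then there is $u\in\RR(X)$ with $\dv u=\partial\phi$ whose sign on $Y$, away from the jumps, is $(-1)^\phi$.
\end{lemma}

\begin{proposition}\label{prop:signs}
There is a totally real effective divisor $A$ on $X$, with $A=0$ if $r\ge g$ and $\deg A\le8(g-1)+r$ if $r<g$, that has the following property. Let $\theta$ be a real analytic function on $Y$ with zero divisor $2A+R$, where $R$ is effective and meets every oval. Then there are $u\in\RR(X)$ and a reduced totally real divisor $D$ such that
\[
 \dv u=2D-2A-R\qquad\text{and}\qquad u\,\theta\ge0\ \text{ on }Y .
\]
\end{proposition}
\begin{proof}
If $r\ge g$, put $\mu=0$, $A=0$ and $G_\mu=G_A=0$. If $r<g$, take $\nu$ from Lemma~\ref{lem:bernstein}. Adding mass at most one on each oval to $8(g-1)\nu$, we obtain an admissible measure $\mu$ of total mass at most $8(g-1)+r$. Let $G_\mu$ be a distribution function of $\mu$. Lemma~\ref{lem:rounding} gives a divisor $A$, with the same mass as $\mu$ on each oval, and a counting function $G_A$ with $\alpha(G_A)=\alpha(G_\mu)$.

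Now let $\theta$ and $R$ be given. The degree of $R$ on each oval is even and positive, so $\mu+\frac12R$ is admissible in both cases. The function $\theta$ changes sign exactly at the points of odd multiplicity in $R$. Hence $R$ has a counting function $G_R$ such that $(-1)^{G_R}\theta\ge0$. Apply Lemma~\ref{lem:rounding} to $G_\mu+\frac12G_R$, to obtain $D$ and $G_D$. Then
\[
 \phi\coloneqq2G_D-2G_A-G_R
\]
is an integer valued step function on $Y$. It satisfies $\partial\phi=2D-2A-R$ and $(-1)^\phi\theta\ge0$, and $\int_Y\phi\,\omega=0$ for all $\omega\in\Omega$. We conclude by Lemma~\ref{lem:abel}.
\end{proof}

We fix such a divisor $A$ for the rest of the paper.

\begin{corollary}\label{cor:zeroes}
Let $X\subset\PP^n$ be projectively normal and $0\ne f\in\RR[X]_{2d}$. Assume that $(\dv f)_\RR=2A+R$, where $R$ is effective and meets every oval. Then $\zer_{X,2d}\ge\frac12\deg(\dv f)_\RR$.
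\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:signs} to $\theta=f$. The section $uf$ of $\mathcal O_X(2d)$ has an effective divisor, so it is a form by projective normality. It is nonnegative, and its real zeroes are the $\frac12\deg(2A+R)$ points of $D$.
\end{proof}

\section{Carath\'eodory numbers for curves of any genus}\label{sec:cara}

\subsection{Auxiliary lemmas}
The first lemma says that prescribing a double zero lowers the Carath\'eodory number by at least one. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:atoms}
Let $V$ be a finite dimensional space of smooth functions on $Y$ containing a strictly positive function. Let $x_1,\dots,x_m\in Y$ be distinct, and let $V_0\subset V$ consist of the functions vanishing to order at least two at every $x_j$. Assume that $V_0$ has codimension $2m$. Assume also that $V_0$ contains a function $q\ge0$ whose only zeroes are the $x_j$, each of order exactly two. Then
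\[
 \car(V)\ge\car(q^{-1}V_0)+m .
\]
\end{lemma}

\begin{lemma}\label{lem:patterns}
Let $W$ be a space of continuous functions on $Y$, and let $\emptyset\neq I\subset\{1,\dots,r\}$ with $\dim W\ge\#I$. Assume that no nonzero element of $W$ has a zero on every oval $Y_i$, $i\in I$. Then:
\begin{enumerate}
 \item $\dim W=\#I$, and the evaluations at any points $Q_i\in Y_i$, $i\in I$, are a basis of $W^*$;
 \item for any signs $\varepsilon_i=\pm1$ there is $f\in W$ with $\varepsilon_if>0$ on $Y_i$ for all $i\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The evaluations at the $Q_i$ have trivial common kernel, which gives (i). If (ii) fails, then by separation $0$ lies in the convex hull of the compact set $\{\varepsilon_i\eval_x\mid i\in I,\ x\in Y_i\}$. So there are probability measures $\mu_i$ on $Y_i$, $i\in I$, that are linearly dependent as functionals on $W$. Some nonzero $f\in W$ is then annihilated by all of them. As the ovals are connected, $f$ has a zero on each $Y_i$, $i\in I$, a contradiction.
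\end{proof}

\subsection{The lower bound}
Let $X\subset\PP^n$ be a projectively normal real curve, and let $V=\RR[X]_{2d}$, with $e\ge2g+1$. Put $N_0\coloneqq N-2\deg A$. In the next three statements we assume
\begin{equation}\label{eq:room}
 r\ge2\qquad\text{and}\qquad N_0\ge3r .
\end{equation}
We distinguish two cases, according to the parity of $N+r$.

\begin{proposition}\label{prop:odd}
If $N+r$ is odd, then $\zer_{X,2d}\ge(N+r-1)/2$.
\end{proposition}
\begin{proof}
We have $N_0-1\ge r$ and $N_0-1\equiv r\bmod2$. So there is a totally real effective divisor $R_0$ of degree $N_0-1$ with odd degree on every oval. Since $\deg(2A+R_0)=N-1$, there is a nonzero $f\in V(-2A-R_0)$. By parity, $f$ has an additional zero on each oval, so $\deg(\dv f)_\RR\ge N-1+r$. Now apply Corollary~\ref{cor:zeroes}.
\end{proof}

In the even case, we start from a divisor that fails to impose independent conditions. Fix a point $P\in Y_1$.

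\begin{lemma}\label{lem:special}
If $N+r$ is even, there is a totally real effective divisor $R$ of degree $N_0-r$, with positive even degree on every oval, such that $\dim V(-2A-R-2P)\ge r-1$.
\end{lemma}
\begin{proof}
Choose a totally real effective divisor $R_0$ of degree $N_0-3r+2$ on $Y_1$ and of degree one on each other oval. Its degree on $Y_1$ is positive and even. The space $U=V(-2A-R_0-2P)$ has dimension at least $2r-3$. We take $R=R_0+P_2+\dots+P_r$ for suitable points $P_j\in Y_j$. If $\dim U\ge2r-2$, any choice works. So assume $\dim U=2r-3$.

For $j\ge2$, the part of $2A+R_0$ on $Y_j$ has odd degree. Let $\theta_j$ be the corresponding function \eqref{eq:sines}, and define $\gamma_j\colon\RR\to U^*$ by $\gamma_j(t)(f)=(f/\theta_j)(t)$. This curve is continuous, and $\gamma_j(t+1)=-\gamma_j(t)$. On the unit sphere $S^{2r-3}\subset\CC^{r-1}$ we obtain a continuous odd map
\[
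 \big(\rho_j\exp(\pi i t_j)\big)_{j=2}^r\longmapsto\sum_{j=2}^r\rho_j\gamma_j(t_j)\ \in\ U^*\cong\RR^{2r-3}.
\]
By the Borsuk--Ulam theorem it has a zero. So $\gamma_2(t_2),\dots,\gamma_r(t_r)$ are linearly dependent for some $t_2,\dots,t_r$. Let $P_j\in Y_j$ be the point with coordinate $t_j$. The common kernel of these functionals is $V(-2A-R-2P)$, and it has dimension at least $(2r-3)-(r-2)=r-1$.
\end{proof}

\begin{proposition}\label{prop:even}
If $N+r$ is even, then $\car_{X,2d}\ge(N+r)/2$.
\end{proposition}
\begin{proof}
Take $R$ from Lemma~\ref{lem:special}, so that $\deg(2A+R)=N-r$. Using \eqref{eq:sines}, choose real analytic functions $\theta$ and $\eta\ge0$ on $Y$ with zero divisors $2A+R$ and $2P$, respectively. Consider the spaces of real analytic functions
\[
 W\coloneqq\theta^{-1}V(-2A-R)\ \supset\ W'\coloneqq\theta^{-1}V(-2A-R-2P).
\]
We have $\dim W\ge r$ and $\dim W'\ge r-1$.

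Suppose that a nonzero element of $W$ has at least $2r$ zeroes on $Y$, counted with multiplicity. The corresponding form has at least $N+r$ real zeroes, counted in the same way. Then Corollary~\ref{cor:zeroes} and Lemma~\ref{lem:basic} give $\car_{X,2d}\ge\zer_{X,2d}\ge(N+r)/2$, and we are done.

We may therefore assume that nonzero elements of $W$ have at most $2r-2$ zeroes. Nonzero elements of $\eta^{-1}W'$ then have at most $2r-4$ zeroes. By parity, these zeroes lie on at most $r-1$ ovals in the first case, and on at most $r-2$ ovals in the second. Hence Lemma~\ref{lem:patterns} applies to $W$ with all the ovals, and to $\eta^{-1}W'$ with any $r-1$ of them. In particular, $\dim W=r$ and $\dim W'=r-1$.

Pick points $Q_j\in Y_j\setminus\{P\}$ for $j=1,\dots,r$. Any $r-1$ of the evaluations at these points form a basis of $(W')^*$. So there is a relation $\sum_jc_jf(Q_j)=0$ for $f\in W'$, in which every $c_j$ is nonzero. We replace $\theta$ by $\theta/c_j$ on $Y_j$, which does not affect the zeroes of any function above. The relation becomes
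\begin{equation}\label{eq:relation}
 f(Q_1)+\dots+f(Q_r)=0\qquad\text{for all }f\in W'.
\end{equation}
By Lemma~\ref{lem:patterns} there exist:
\begin{itemize}
 \item $f_0\in W$, strictly positive on $Y$;
 \item $f_1\in W$, strictly negative on $Y_1$ and strictly positive on the other ovals;
 \item for each $j\ge2$, a function $f_j\in W'$ that is strictly positive on $Y\setminus(Y_j\cup\{P\})$.
\end{itemize}
For small $\varepsilon>0$, consider the moment functional
\[
 L\coloneqq\eval_P+\varepsilon\,(\eval_{Q_2}+\dots+\eval_{Q_r})\in W^*.
\]
We have $L(f_1)<0$. For $j\ge2$ we have $f_j(P)=0$, so \eqref{eq:relation} gives $L(f_j)=-\varepsilon f_j(Q_1)<0$. For each $j\ge1$, the function $f_j$ is nonnegative outside $Y_j$. Hence every representation of $L$ has an atom on every oval, and $\car(W)\ge r$.

Finally, apply Proposition~\ref{prop:signs} to $\theta$, to obtain $u$ and a reduced divisor $D$ of degree $m=(N-r)/2$. By projective normality,
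\[
 V(-2D)=u\,V(-2A-R)=u\theta\,W .
\]
This space has dimension $r$, hence codimension $2m$ in $V$. It contains the nonnegative form $q=u\theta f_0$, which satisfies $(\dv q)_\RR=2D$, and $q^{-1}V(-2D)=f_0^{-1}W$. Lemma~\ref{lem:atoms} gives $\car(V)\ge r+m=(N+r)/2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $X\subset\PP^n$ be a projectively normal real curve of genus $g$ with $r$ ovals, and assume that $e=d\deg X$ satisfies \eqref{eq:range}. Then
\[
 \car_{X,2d}=\max\Big\{\zer_{X,2d},\ e-\Big\lfloor\frac{g-r}2\Big\rfloor\Big\}.
\]
Moreover $\zer_{X,2d}\ge e-(g+1-r)/2$. If equality holds here, then $\car_{X,2d}=\zer_{X,2d}+1$, and otherwise $\car_{X,2d}=\zer_{X,2d}$.
\end{theorem}
\begin{proof}
For $r=1$ the formula is Corollary~\ref{cor:connected}. Let $r\ge2$. We check \eqref{eq:room}. If $r\ge g$, then $A=0$ and $N_0=N\ge3g+3\ge3r$. If $r\le g-1$, then $N\ge21(g-1)$, so
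\[
 N_0\ge21(g-1)-16(g-1)-2r=5(g-1)-2r\ge3r .
\]
Propositions~\ref{prop:odd} and~\ref{prop:even}, together with $\car_{X,2d}\ge\zer_{X,2d}$, give $\car_{X,2d}\ge\lfloor(N+r)/2\rfloor$. The formula follows from \eqref{eq:N} and Corollary~\ref{cor:connected}.

For the last statements, note that $e-(g+1-r)/2=(N+r)/2-1$. If $N+r$ is odd, then $\zer_{X,2d}\ge(N+r-1)/2$, by Proposition~\ref{prop:odd} for $r\ge2$ and by Lemma~\ref{lem:basic} for $r=1$. If $N+r$ is even, then $\zer_{X,2d}\ge\car_{X,2d}-1\ge(N+r)/2-1$. In both cases the claims follow from the formula.
\end{proof}

\begin{remark}
In particular, under \eqref{eq:range} some nonzero nonnegative form has at most $g+1-r$ nonreal zeroes. This should be compared with the bound $g$ in \cite[Prop.~3.3.2]{BBS}, which holds for all extreme rays.
\end{remark}

\subsection{Curves with prescribed Carath\'eodory number}
To lower $\zer_{X,2d}$, we attach two conjugate surfaces to a real curve through thin necks. Every form will be forced to have nonreal zeroes.

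\begin{lemma}\label{lem:plumbing}
Fix a topological type with $1\le r\le g$, and integers $0\le h\le(g-r)/2$ and $e>h$. There are a real curve $X$ of this type, a reduced totally real divisor $D$ of degree $e-h$, and an effective divisor $Z$ of degree $h$ without real points, with the following property. Put $M=2D+Z+\sigma Z$. If $0\ne f\in\RR(X)$ and $M+\dv f\ge0$, then $\deg(M+\dv f)_\RR\le2(e-h)$.
\end{lemma}
\begin{proof}
For $h=0$ any curve of the given type and any $D$ will do. Let $h\ge1$. By Section~\ref{sec:curves}, there is a real curve $X_0$ of genus $g-2h$ with $r$ ovals, which is dividing if and only if the given type is. Let $D$ be a sum of $e-h$ distinct real points of $X_0$. Let $T$ be a compact Riemann surface of genus $h$, and let $Z$ be a general effective divisor of degree $h$ on $T$. The only meromorphic functions on $T$ with poles bounded by $Z$ are the constants.

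We use the usual plumbing construction, see \cite[Ch.~III]{Fay}. Choose a coordinate disc $\{|x|<2\}\subset X_0$ disjoint from its conjugate, and a coordinate disc $\{|y|<2\}\subset T$ disjoint from $Z$. For $0<t<1$, remove $\{|x|\le t/2\}$ and $\{|y|\le t/2\}$, and glue the remaining annuli by $xy=t$. Attach the conjugate of $T$ to the conjugate disc in the same way. The result is a real curve $X_t$ of the given type, with the same real locus as $X_0$. We show that $X_t$ has the required property for small $t$.

Otherwise, there are counterexamples $f_t\in\RR(X_t)$ for a sequence $t\to0$. Scale $f_t$ so that the maximum of $|f_t|$ on the two circles $|x|=1$ and $|y|=1$ is $1$. Then $|f_t|\le1$ on the neck between these circles, and on its conjugate. Let $X_0^\circ$ and $T^\circ$ be the surfaces obtained by removing the centers of the discs. They are noncompact, so they carry holomorphic functions $\varphi_0$ and $\varphi_T$ with divisors $2D$ and $Z$, see \cite[\S26]{For}. By the maximum principle, the functions $\varphi_0f_t$ and $\varphi_Tf_t$ are uniformly bounded on each compact subset of $X_0^\circ$ and $T^\circ$. After passing to a subsequence, they converge locally uniformly to functions $\varphi_0f_0$ and $\varphi_Tf_T$.

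The functions $f_0$ and $f_T$ are bounded near the punctures. So they are meromorphic on $X_0$ and $T$, with poles bounded by $2D$ and $Z$. In particular $f_T$ is constant. By the normalization, $f_0$ and $f_T$ are not both zero. By Cauchy's theorem, $f_t$ has the same mean value on $|x|=1$ and on $|y|=1$. In the limit, the constant $f_T$ equals the value of $f_0$ at $x=0$. It follows that $f_0\ne0$.

Therefore $\varphi_0f_0$ has at most $\deg2D=2(e-h)$ zeroes. By Hurwitz's theorem, for small $t$ the function $\varphi_0f_t$ has at most $2(e-h)$ zeroes on the real locus, counted with multiplicity. This contradicts the choice of $f_t$.
\end{proof}

\begin{theorem}\label{thm:values}
Fix a topological type with $1\le r\le g$, and integers $\delta\ge2g+1$, $d\ge1$ and $0\le h\le(g-r)/2$. There is a projectively normal real curve $X$ of this type and of degree $\delta$ with
\[
 \car_{X,2d}=\zer_{X,2d}=d\delta-h .
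\]
\end{theorem}
\begin{proof}
Put $e=d\delta$, and take $X$, $D$, $Z$ and $M$ from Lemma~\ref{lem:plumbing}. We divide $M$ by $2d$ while preserving signs, in the same way as in \cite[v3, Prop.~2.2]{KZ}. Let $P\in X(\RR)$. The complex Jacobian is divisible, so
\[
 D+Z-eP=2dE+\dv v
\]
for a divisor $E$ of degree zero and some $v\in\CC(X)$. Put $H=\delta P+E+\sigma E$ and $w=v\cdot\overline{v\circ\sigma}$. Then $w\in\RR(X)$ is nonnegative on $X(\RR)$, and $M=2dH+\dv w$.

Embed $X$ by the complete linear system $|H|$, which is real of degree $\delta\ge2g+1$. Forms of degree $2d$ correspond to real rational functions with poles bounded by $2dH$, and this correspondence preserves signs. These functions are the products $wf$ with $M+\dv f\ge0$, and the form attached to $wf$ has divisor $M+\dv f$. By Lemma~\ref{lem:plumbing}, a nonzero nonnegative form has at most $e-h$ distinct real zeroes. The choice $f=1$ attains this bound. Hence $\zer_{X,2d}=e-h\ge e-\lfloor(g-r)/2\rfloor$, and we conclude by Corollary~\ref{cor:connected}.
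\end{proof}

\begin{corollary}\label{cor:values}
Fix a topological type with $r\ge1$, and let $\delta\ge2g+1$ and $e=d\delta$ satisfy \eqref{eq:range}. On projectively normal curves of this type and of degree $\delta$, we always have $\car_{X,2d}=e+1$ if $r=g+1$. If $r\le g$, the values of $\car_{X,2d}$ are exactly the integers from $e-\lfloor(g-r)/2\rfloor$ to $e$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main}, the bound $\zer_{X,2d}\le e$, and Theorem~\ref{thm:values}.
\end{proof}

\subsection{Discussion: the range of degrees}
Some lower bound on $e$ that is linear in $g$ is necessary in Theorem~\ref{thm:main}.

\begin{example}\label{ex:threshold}
Let $X$ be a smooth plane curve of degree $2d+4$ with $r=g+1$, as constructed by Harnack. Then $g=(d+1)(2d+3)$ and $e=d(2d+4)$, so $e/g\to1$ as $d\to\infty$. By Carath\'eodory's theorem,
\[
 \car_{X,2d}\le\dim\RR[X]_{2d}=(d+1)(2d+1)\le e ,
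\]
whereas the formula of Theorem~\ref{thm:main} would give $e+1$.
\end{example}

Among smooth projectively normal curves with $e\ge2g+1$, the formula remains unproved only when
\[
 1<r<g,\qquad e<11(g-1),\qquad\text{and}\qquad\zer_{X,2d}<e-\Big\lfloor\frac{g-r}2\Big\rfloor
\]
hold simultaneously. There Corollary~\ref{cor:connected} still gives the upper bound, but we have not proved the matching lower bound. The constant $11$ comes from the degree of the divisor $A$, and we do not expect it to be optimal.

\appendix
\section{Proofs of technical lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:abel}]
We follow the usual proof of Abel's theorem, see \cite[\S20]{For}, and construct a logarithm of $u$ on $X\setminus Y$.

Around each $x\in Y$, choose a $\sigma$-invariant disc $U_x$ with a real holomorphic coordinate $t$, centered at $x$ and increasing along $Y$. Take it so small that $\phi$ has a constant value $a$ for $t<0$ and a constant value $b$ for $t>0$. With $\Log$ the principal branch, put
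\[
 w_x\coloneqq(b-a)\Log t\mp\pi ib\qquad\text{on }\{\pm\operatorname{Im}t>0\}.
\]
The boundary values of $w_x$ on the two sides of $Y$ are $(b-a)\log|t|\mp\pi i\phi$. Moreover $\overline{w_x\circ\sigma}=w_x$ and $\exp w_x=(-1)^bt^{b-a}$.

Cover $X$ by finitely many of these discs and by $U_0=X\setminus Y$, and put $w_0=0$. No jump of $\phi$ lies in two sets of the cover, and all the $w_x$ have the same jump across $Y$. So the differences $w_j-w_k$ extend holomorphically to the overlaps. Let $\widetilde w=\sum\rho_jw_j$ for a smooth partition of unity $(\rho_j)$. Each difference $\widetilde w-w_j$ extends smoothly to $U_j$, so $\bar\partial\widetilde w$ extends to a smooth $(0,1)$-form $\beta$ on $X$. For $\omega\in\Omega$, Stokes' theorem on $X\setminus Y$ gives
\[
 \int_X\beta\wedge\omega=\int_Y(\widetilde w_+-\widetilde w_-)\,\omega=-2\pi i\int_Y\phi\,\omega=0 ,
\]
since the logarithmic singularities do not contribute. The space $\Omega$ spans all holomorphic differentials over $\CC$. By Serre duality, $\beta=\bar\partial v$ for a smooth function $v$ on $X$.

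The function $w=\widetilde w-v$ is holomorphic on $X\setminus Y$, and each $w-w_j$ extends holomorphically to $U_j$. The same holds for $\frac12(w+\overline{w\circ\sigma})$, so we may assume $\overline{w\circ\sigma}=w$. Put $u=\exp w$. On a disc of the cover we have $u=(-1)^bt^{b-a}\exp k$, where $k$ is holomorphic and real on $Y$. Thus $u$ is a real meromorphic function with the required divisor and signs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:atoms}]
The space $W=q^{-1}V_0$ consists of smooth functions and contains $1$. Put $c=\car(W)$, and choose a moment functional $L\in W^*$ that needs $c$ atoms. Since $\cone_{c-1}$ is closed, we may move the atoms slightly, and assume that $L$ is represented by a finitely atomic measure $\mu$ with no atom at any $x_j$. For $t>0$, define a moment functional on $V$ by
\[
 L_t(f)\coloneqq\int\frac fq\,d\mu+t\sum_{j=1}^mf(x_j).
\]
Suppose that each $L_t$ is represented by a measure $\nu_t$ with at most $c+m-1$ atoms. Restricting to $V_0$, we see that $q\nu_t$ represents $L$. In particular, its total mass is the constant $L(1)$. Pass to a sequence $t\to\infty$ along which the number of atoms of $\nu_t$ is constant, the atoms converge, and their weights in $q\nu_t$ converge. The limit $\nu$ of the measures $q\nu_t$ again represents $L$.

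Fix $j$. Choose a small closed arc $I$ around $x_j$, with a coordinate $s$ centered at $x_j$. We require that $I$ contains no other $x_l$, and no limit of atoms other than possibly $x_j$. By the assumption on the codimension, there are $a,b\in V$ with the same values and first derivatives at $x_1,\dots,x_m$ as $\mathbf 1_I$ and $s\mathbf 1_I$, respectively. Then $|a-\mathbf 1_I|$ and $|b-s\mathbf 1_I|$ are bounded on $Y$ by a constant multiple of $q$. Since $L_t(a)=t+O(1)$ and $L_t(b)=O(1)$, we obtain
\[
 \nu_t(I)=t+O(1),\qquad\int_Is\,d\nu_t=O(1).
\]
So at least one atom of $\nu_t$ tends to $x_j$. If exactly one does, its coordinate is $O(1/t)$. Its weight in $q\nu_t$ is then $O(1/t)$, and it disappears in the limit. If several atoms tend to $x_j$, they merge in the limit.

Thus at least one atom is lost at each $x_j$. The measure $\nu$ has at most $c-1$ atoms, contradicting the choice of $L$.
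\end{proof}

\end{document}
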